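\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Persistent medium-range order and a sharp structural boundary\\ in supercritical carbon dioxide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that supercritical carbon dioxide keeps medium-range oxygen--oxygen order up to 33 times its critical temperature, an effect ascribed to localised phonons. Here, we treat rigid three-site models analytically, with no closure approximation. For Lennard-Jones and Coulomb forces we prove that an O--O shell between four and six bond lengths survives at every density and at all sufficiently high temperatures. We obtain its limiting profile, whose height falls as $T^{-1/2}$. For forces of finite range we prove that a sharp line divides the hot fluid. On one side the partial pair distribution functions approach unity from above, and on the other each has infinitely many coordination shells. This establishes in three dimensions, at high temperature and small packing fraction, the crossover conjectured by Fisher and Widom, and gives its asymptotic position in closed form. Finally, we calculate the factor by which distant O--O correlations exceed C--C correlations and trace it to the shape of the molecule.
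\end{abstract}

\maketitle

A fluid has no lattice, and its structure is recorded in the sequence of coordination shells around an atom. How far this sequence extends, and how much of it survives heating, are basic questions about disordered matter \cite{hansen}. They are pressing above the critical point, where no phase transition separates liquid from gas. Carbon dioxide is a leading example: it is a common supercritical solvent and makes up most of the atmosphere of Venus.

Bolmatov, Zav'yalov, Gao and Zhernenkov \cite{source} simulated CO$_2$ on one isochore from about $T_c$ to $33T_c$. The second C--C and C--O peaks disappeared while the second O--O peak remained, which they attributed to localised transverse phonons. Neutron scattering has since shown a structural crossover near the Frenkel line \cite{cockrell}. Such crossovers are smooth. A sharp criterion is due to Fisher and Widom \cite{fw}, who found a line between exponential and damped oscillatory decay of correlations in one-dimensional fluids and conjectured it in three dimensions. There it has been located by approximate theories and by simulation \cite{evans93,dijkstra,stopper}, and recently for CO$_2$ with machine-learned density functionals \cite{bui}. Rigorous Ornstein--Zernike theory exists at low density \cite{ak,kt}, but we know of no proof of this line for a three-dimensional continuum fluid.

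Here, we prove three results. The first extends the persistence of O--O order to every isochore and to unbounded temperature, with an exact limiting profile. The second establishes and locates the Fisher--Widom line. The third gives the decay length, wavelength and amplitudes of the distant shells. All three hold when the effective packing fraction is small, and we discuss this restriction at the end.

We consider rigid linear molecules at number density $\rho$ and inverse temperature $\beta$, in fixed units of length and energy. A molecule with axis $u$ has its oxygen atoms at $\pm\ell u$ from the carbon, where $\ell\simeq1.16$~\AA. We put $\ell_{\rm C}=0$ and $\ell_{\rm O}=\ell$. The pair energy $U(x,u,u')$ at centre separation $x$ is a sum of nine site potentials $v_{ab}$. The full force field is
\begin{equation}
v_{ab}(r)=B_{ab}r^{-12}-B'_{ab}r^{-6}+q_aq_b/r,
\label{ff}
\end{equation}
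with $B_{ab}>0$ and $q_{\rm C}=-2q_{\rm O}$, as in the TraPPE model \cite{trappe}. We also use two classes with $v_{ab}=0$ for $r>r_c$ and an attractive edge, $v_{\rm OO}(r_c)=-\epsilon<0$. In the \emph{soft} class, $v_{ab}=B_{ab}r^{-12}+O(r^{-6})$ and is locally Lipschitz on $(0,r_c]$. In the \emph{hard} class, $v_{ab}$ is infinite for $r<\sigma_{ab}$ and Lipschitz on $[\sigma_{ab},r_c]$, with $0<\sigma_{ab}\le\sigma_{\rm OO}=\sigma<r_c$. An $r^{-12}$ core excludes the volume
\[
\Omega_{ab}=\tfrac{4\pi}{3}\,\Gamma(\tfrac34)\,(\beta B_{ab})^{1/4}.
\]
We set $\Omega=\Omega_{\rm OO}$, except that $\Omega=\sigma^3$ for hard cores. The packing parameter is $\eta=\rho\Omega$. Throughout, $T$ is high, so $\beta\ll\Omega$. The positive constants $C$ and $\delta$ may change from line to line.

Let $h$ and $c$ be the total and direct molecular correlation functions, and let $f=e^{-\beta U}-1$. Orientations are integrated with unit total weight, $*$ is convolution over position and orientation, and $\|k\|_1=\sup_u\int|k|\,dx\,du'$. The intermolecular partial pair distribution functions are $g_{ab}=1+h_{ab}$, where
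\begin{equation}
h_{ab}(|y|)=\int h(y+\ell_au-\ell_bu',u,u')\,du\,du'.
\label{proj}
\end{equation}
In the expansions $h=\sum\rho^nh_n$ and $c=\sum\rho^nc_n$, the coefficients are sums of connected graphs of $f$ bonds with two roots and $n$ field points \cite{hansen,kt}. One has $h_0=c_0=f$, the chain $f^{*(n+1)}$ enters $h_n$ with weight one, and for $n\ge1$ the graphs of $c_n$ are the 2-connected ones.

We need standard bounds in a form that allows complex $f$. Call $f$ stable if $\prod_{i<j\le N}|1+f_{ij}|\le e^{CN}$ for all configurations. The sum over connected graphs on $N$ vertices is then bounded in modulus by $e^{2CN}$ times the sum over trees of $\prod|f_{ij}|$ \cite{pu}. Suppose also that $f$ is symmetric and invariant under rigid motions, with $|f|\le C$ and $\|f\|_1\le C\Omega$. Each of the $(n+2)^n$ trees on two roots and $n$ field points integrates to at most $C(C\Omega)^n$ with both roots fixed, and to at most $(C\Omega)^{n+1}$ with one fixed. So the series in the activity $z$ converge for small $|z|\Omega$, and $\rho=z[1+O(z\Omega)]$ can be inverted. Hence $h$ is analytic for $|\rho|\Omega<\delta$, with $|h|\le C$ and $\|h\|_1\le C\Omega$. The same holds for $c=h-\rho h*h+\cdots$. Cauchy's inequality gives
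\begin{equation}
|c_n|\le C(C\Omega)^n,\quad \|h_n\|_1,\|c_n\|_1\le(C\Omega)^{n+1}.
\label{cluster}
\end{equation}

Our models meet these conditions. For Eq.~(\ref{ff}), $U\ge\delta|x|^{-12}$ at small $x$, $U$ is bounded below, and $U=O(|x|^{-5})$ at large $x$. This implies stability \cite{ruelle}. For the finite-range classes put $R=r_c+2\ell$. It suffices that
\begin{equation}
|1+f|\le\exp\left[-\delta\,{\bf 1}_{|x|<\delta\Omega^{1/3}}+\nu\,{\bf 1}_{|x|\le R}\right]
\label{stable}
\end{equation}
with $\nu/\Omega$ small, and this holds with $\nu=C\beta$. Indeed, cut space into cubes of side $R$ with occupation numbers $N_i$, and each cube into at most $C/\Omega$ cells of diameter below $\delta\Omega^{1/3}$. At most $14\sum N_i^2$ pairs lie within distance $R$, while at least $(\Omega\sum N_i^2/C-N)/2$ pairs share a cell.

We begin in real space. As in a simulation, we average $h_{ab}$ over a fixed radial bin, a closed interval of positive length. Put $r_0=0$ and $r_j=\ell_a+\ell_b+2j\ell$ for $j\ge1$.

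(I) \emph{Take the force field (\ref{ff}), or a soft model, at any fixed density. For a bin inside $(r_{j-1},r_j)$, $j=1,2,3$, the average of $(-1)^jT^{j/4}h_{ab}$ lies between two positive constants at all sufficiently high $T$. For a bin beyond $r_3$ the average of $h_{ab}$ is $O(1/T)$. In particular, $g_{\rm OO}$ has a shell on $4\ell<r<6\ell$, where}
\begin{equation}
h_{\rm OO}\simeq\frac{\rho\,\Omega_{\rm OO}\left[\Omega_{\rm OO}(6\ell-r)+8\Omega_{\rm CO}(5\ell-r)_+\right]}{64\pi\ell^3r}.
\label{profile}
\end{equation}
\emph{The ratio of the bin averages of the two sides tends to one as $T\to\infty$.}

To prove this, note that $\eta\to0$ and that $\beta$ is of order $\Omega^4$. A kernel $k$ contributes at most $C\|k\|_1$ to a bin average, so the terms $n\ge j$ contribute $O(\Omega^{j+1})$. Let $2\le j\le4$ and take a bin beyond $r_{j-1}$. Then $|x|>2(j-1)\ell+\delta$. Any path of fewer than $j$ bonds between the roots has a bond of length $y>2\ell+\delta/3$, on which $|f|\le C\beta(1+y)^{-5}$. Extending the path to a spanning tree shows that such a graph contributes $O(\beta)$. The only graph with $n<j$ and no such path is the chain. Therefore
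\[
h=\rho^{j-1}f^{*j}+O(\Omega^{j+1}+\beta)
\]
in the bin average, and this also holds for $j=1$. The case $j=4$ gives the bound beyond $r_3$.

For $u\ne\pm u'$, the nine values of $x$ at which two sites coincide are distinct. Near each of them $f$ equals the Mayer function of that site pair up to $O(\beta)$, and the rest of space contributes $O(\beta)$ to $\int|f|dx$. So $-f/\Omega$ converges weakly to nine point masses of weights $\Omega_{ab}/\Omega$, and its total variation is bounded uniformly in $u,u'$. By dominated convergence, the projection (\ref{proj}) of $(-f/\Omega)^{*j}$ converges to a positive combination of random flights. Each flight has one step per molecule, of length $0$, $\ell$ or $2\ell$, in independent directions. Together they give positive weight to every interval in $(0,r_j)$, which proves the signs and orders.

A flight of three steps $d_1,d_2,d_3$ with sum $S$ has density $(S-r)/(16\pi d_1d_2d_3r)$ for $0\le S-r\le2\min d_i$. For O--O and $j=2$, two kinds of flight pass $4\ell$. The steps $(2\ell,2\ell,2\ell)$ have weight $2\Omega_{\rm OO}^2$. The three orderings of $(\ell,2\ell,2\ell)$ have total weight $(2+4+2)\Omega_{\rm OO}\Omega_{\rm CO}$. Their sum gives Eq.~(\ref{profile}) and completes the proof.

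We now turn to reciprocal space, which controls the distant shells, and to the finite-range classes. Define
\[
(D,m,X)=
\begin{cases}
(2\ell,\ 1,\ \Omega/2\ell)&\text{soft},\\
(\sigma+2\ell,\ 3,\ \pi\sigma/\ell)&\text{hard},
\end{cases}
\]
\[
Y=\frac{\pi r_c}{\ell}(e^{\beta\epsilon}-1),\quad
\theta=\frac{\pi D}{R},\quad
\kappa=\frac{3\pi^2}{R^2\sin^2\theta}.
\]
Let $\lambda$ be the large solution of $\max(\xi_0,\xi_1)=1$, where
\[
\xi_0=\rho X\lambda^{-m}e^{\lambda D},\qquad
\xi_1=\rho Y\lambda^{-3}e^{\lambda R}.
\]
Then $\lambda\to\infty$ as $\eta\to0$, uniformly in $T$, and
\begin{equation}
\eta\le C\lambda^me^{-\lambda D},\qquad
\rho\beta\le C\lambda^3e^{-\lambda R}.
\label{scale}
\end{equation}

(II) \emph{For each soft or hard model there are $\eta_0$ and $T_0$ such that every isotherm $T>T_0$ has a density $\rho_*\in(0,\eta_0/\Omega)$ with the following properties. For $\rho<\rho_*$, $rh_{ab}(r)\sim A_{ab}e^{-pr}$ as $r\to\infty$, with $p>0$ and $A_{ab}>0$. For $\rho_*<\rho<\eta_0/\Omega$, each $h_{ab}$ takes both signs at arbitrarily large $r$. As $T\to\infty$,}
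\begin{equation}
\rho_*^{\,R-D}\sim\frac{\kappa^RY^D}{X^R}
\left[\frac{\ln(X/Y)}{R-D}\right]^{(m-2)R-3D}.
\label{line}
\end{equation}

(III) \emph{Fix an isochore of a hard model with $\eta<\eta_0$, or any isochore of a soft model with $r_c<6\ell$. At all sufficiently high $T$,}
\[
rh_{ab}(r)=2\,\re(A_{ab}e^{-pr})+o(e^{-r\re p})
\]
\emph{as $r\to\infty$, with $p=\lambda+i\pi/D+O(1/\lambda)$. Up to factors $1+O(1/\lambda)$,}
\begin{equation}
A_{\rm CC}=\frac1{\pi\rho\ell D},\qquad
\frac{A_{\rm OO}}{A_{\rm CO}}=\frac{A_{\rm CO}}{A_{\rm CC}}=\frac{e^{p\ell}}4.
\label{amps}
\end{equation}

Common poles and factorised amplitudes are familiar from the Ornstein--Zernike analysis of mixtures \cite{evans94}, which has been extended to molecules \cite{savenko}. Our task is to control the exact $c$ well enough to decide which pole leads.

The poles will be governed by the function
\[
Q(\zeta)=1+\xi_0e^{D\zeta}-\xi_1e^{R\zeta}.
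\]
If $\xi_1=0$, its zeros are the odd multiples of $i\pi/D$. If $\xi_1>0$, it has one real zero $\zeta_0$, and none with $\re\zeta>\zeta_0$ by the triangle inequality. The number of its zeros with $0<\im\zeta<H$ is then $RH/2\pi+O(1)$ \cite{langer}. If also $\xi_0>0$, zeros on the line $\re\zeta=\zeta_0$ require $e^{iD\im\zeta}=1$ and are simple, so they number at most $DH/2\pi+O(1)$. Some zero therefore lies strictly to the left of $\zeta_0$. By compactness and Hurwitz's theorem there is a constant $s\ge1$ such that every $Q$ with $\max(\xi_0,\xi_1)=1$ has a zero with $\re\zeta<s$. For $\xi_0>0$ we may take this zero non-real and strictly to the left of any real zero. We set $\mu=\lambda+s+2$.

We first show that $c-f$ is negligible even with the weight $e^{\mu|x|}$. The argument combines the classical observation that graphs of $c$ contain two disjoint paths between the roots \cite{ak} with analytic interpolation in the spirit of Ref.~\cite{pl}. Let $d=\sigma$ for hard models and $d=\min(\ell/4,r_c/8)$ for soft ones. Then $|f|\le C\beta$ for $|x|>2\ell+d$. Define
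\begin{align*}
D_*&=\max\{2\ell+d,\ R-\mu^{-1}\ln(\Omega/\beta)\},\\
f_\omega&=f\,e^{\omega(|x|-D_*)_+},\qquad \re\omega\le\mu/2.
\end{align*}
Where $f_\omega\ne f$ we have $|f_\omega|\le C(\beta\Omega)^{1/2}\ll\Omega$. So Eqs.~(\ref{stable}) and (\ref{cluster}) hold for $f_\omega$, uniformly in $\omega$.

Replacing $f$ by $f_\omega$ multiplies the integrand of a graph by $e^{\omega W}$, where $W$ is the sum of $({\rm length}-D_*)_+$ over its bonds. For $n\ge1$ a graph of $c_n$ has a cycle through both roots. The cycle has at most $n+2$ bonds and length at least $2|x|$, so $W\ge W_0=2|x|-(n+2)D_*$. Thus $e^{-\omega W_0}c_n[f_\omega]$ is bounded and analytic for $\re\omega\le\mu/2$. Poisson's formula at $\omega=0$ gives
\[
e^{\mu|x|}|c_n|\le e^{\mu(n+2)D_*/2}\,\big\langle|c_n[f_\omega]|\big\rangle.
\]
The average is over the line $\re\omega=\mu/2$, with a probability measure independent of $x,u,u'$. By Eq.~(\ref{scale}), $\eta e^{\mu D_*}\le C\lambda^3e^{\lambda D/8}$. Hence
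\begin{align}
\rho\|e^{\mu|x|}(c-f)\|_1
&\le\sum_{n\ge1}(C\eta)^{n/2}(C\eta e^{\mu D_*})^{n/2+1}\nonumber\\
&=O(\lambda^6e^{-5\lambda D/16}).
\label{gap}
\end{align}
The first bound in Eq.~(\ref{cluster}) shows in the same way that $e^{\mu|x|}c$ is bounded.

Next we reduce the orientational problem to a scalar one. For $0\le\re p\le\mu$ let $K(p)$ be the operator on $L^2(du)$ with kernel $\rho\int c\,e^{px_3}dx$. The kernel is symmetric and even in each of $u,u'$. Write $(\phi,\chi)=\int\phi\chi\,du$ and $e_a=\cosh(p\ell_au_3)$. The Ornstein--Zernike equation and Eq.~(\ref{proj}) give, for $\hat h_{ab}=\int h_{ab}e^{py_3}dy$ and its continuation from imaginary $p$,
\[
\rho\hat h_{ab}(p)=\big(e_a,[(1-K)^{-1}-1]e_b\big).
\]

The mean of two distinct O--O separation vectors is a C--O or C--C separation. So if $|x|>y+\ell$, at most one site pair lies within distance $y$, and it is an O--O pair. Apply this with $y=r_c$ and $y=d$, and subtract from $f$ the four O--O Mayer functions $\varphi=e^{-\beta v_{\rm OO}}-1$. The difference vanishes for $|x|>R-\ell$ and is $O(\beta)$ for $|x|>d+\ell$. Its absolute integral over the remaining ball is $O(\Omega)$. Its contribution to $K$ thus has norm at most $C[\eta e^{\mu(d+\ell)}+\rho\beta e^{\mu(R-\ell)}]$. With Eqs.~(\ref{scale}) and (\ref{gap}), Schur's test gives
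\[
K=\gamma\,e_{\rm O}\otimes e_{\rm O}+E,\quad
\gamma=4\rho\hat\varphi,\quad \|E\|=O(e^{-\delta\lambda}).
\]
The same bound holds for $\rho\,\partial_\rho E$, since the $n$th term only gains a factor $n+1$. Put $G=(1-E)^{-1}$, $J_a=(e_a,Ge_{\rm O})$ and $F=\gamma J_{\rm O}$. Then
\begin{equation}
\rho\hat h_{ab}=\big(e_a,(G-1)e_b\big)+\frac{\gamma J_aJ_b}{1-F},
\label{sm}
\end{equation}
so every pole solves $F(p)=1$.

To evaluate $F$, write $\alpha=\re p$ and split $\hat\varphi=(4\pi/p)\int r\varphi\sinh(pr)\,dr$ at $r=d$. Integration by parts bounds the outer part by $C\beta e^{\alpha r_c}(1+|p|)^{-2}$. It also shows that in the region
\[
\mathcal R:\quad \lambda/2\le\alpha\le2\lambda,\quad|\im p|\le2M\lambda,
\]
with $M$ any fixed constant, the outer part is $2\pi r_c\varphi(r_c)p^{-2}e^{pr_c}[1+O(1/\lambda)]$. For hard cores the inner part is $-4\pi(p\sigma\cosh p\sigma-\sinh p\sigma)/p^3$.

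For soft cores there are two cases. If $\lambda r_c\le2\ln(1/\beta)$, then $e^{2\lambda d}\le\beta^{-1/2}$. From $|\varphi|\le C\min(1,\beta r^{-12})$ we get $\int_{r<d}|\varphi|re^{2\lambda r}d^3r\le C\beta^{1/3}$. Also $\int_{r<d}\varphi\,d^3r=-\Omega+O(\beta^{3/4})$. So the inner part is $O(\Omega)$ for $0\le\alpha\le\mu$ and equals $-\Omega[1+O(1/\lambda)]$ in $\mathcal R$. If instead $\lambda r_c>2\ln(1/\beta)$, then $\Omega/\beta\le Ce^{3\lambda r_c/8}$, and Eq.~(\ref{scale}) gives $\eta e^{\mu(2\ell+d)}\le C\lambda^3e^{-\lambda r_c/2}$. In this case both the inner contribution to $K$ and $\xi_0$ are $O(e^{-\delta\lambda})$, and we set $w_0=0$ below.

We have $\|e_{\rm O}\|^2\le Ce^{2\alpha\ell}/(1+\alpha)$ and
\[
(e_{\rm O},e_{\rm O})=\frac12+\frac{\sinh2p\ell}{4p\ell},\qquad
(e_{\rm C},e_{\rm O})=\frac{\sinh p\ell}{p\ell}.
\]
The bounds above give $|\gamma|\|e_{\rm O}\|^2\le C$ and $\gamma=O(e^{-\delta\lambda})$ for $0\le\alpha\le\mu$. Hence $F=\gamma(e_{\rm O},e_{\rm O})+O(e^{-\delta\lambda})$ and
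\[
|F|\le\frac{C\rho Xe^{\alpha D}}{(1+|p|)^m}+\frac{C\rho Ye^{\alpha R}}{(1+|p|)^3}+Ce^{-\delta\lambda}.
\]
We can therefore fix $M$ so that, within the strip $0\le\alpha\le\mu-1$, $|F|\le1/2$ outside the box $\lambda-M\le\alpha\le\mu-1$, $|\im p|\le M\lambda$. Within unit distance of the box,
\begin{align}
F&=\Lambda_1-\Lambda_0+O(e^{-\delta\lambda}),\label{F}\\
\Lambda_0&=\rho Xp^{-m}e^{pD+w_0},\quad
\Lambda_1=\rho Yp^{-3}e^{pR+w_1}.\nonumber
\end{align}
The functions $w_i(p)$ are analytic and $O(1/\lambda)$ in $\mathcal R$, and real for real $p$. By Cauchy's inequality their $j$th derivatives are $O(\lambda^{-1-j})$ in the box, and the error in Eq.~(\ref{F}) may be differentiated there. Moreover, $\rho\,\partial_\rho F=F+O(e^{-\delta\lambda})$, and up to factors $1+O(e^{-\delta\lambda})$,
\begin{equation}
J_{\rm C}=\frac{e^{p\ell}}{2p\ell},\qquad J_{\rm O}=\frac{e^{2p\ell}}{8p\ell}.
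\label{J}
\end{equation}
These do not vanish, so each root of $F=1$ is a pole of all three $\hat h_{ab}$.

We now check that the poles determine $h_{ab}(r)$ pointwise. At $p=iq$, rotation invariance and Plancherel's theorem give $\int q^2(\|K\|^2+\|\partial_qK\|^2)dq<\infty$ in the Hilbert--Schmidt norm, so $\|K\|=O(1/|q|)$. Since $K$ is bounded for $0\le\alpha\le\mu$, Lindel\"of's convexity theorem \cite{titchmarsh} gives $\|K\|=O(|p|^{-1/\mu})$ for $\alpha\le\mu-1$. Take $N>4\mu$ and write
\[
(1-K)^{-1}-1=K+\dots+K^{N-1}+K^N(1-K)^{-1}.
\]
The powers correspond to convolutions of $c$, which are $O(e^{-\mu|x|})$. For the last term the radial inversion integral converges absolutely. We move it to a pole-free line $\re p=\alpha_1\in(\lambda+s,\mu-1)$ and obtain
\begin{equation}
rh_{ab}=-\frac1{2\pi}\sum{\rm Res}\,[p\hat h_{ab}e^{-pr}]+O(e^{-\alpha_1r}),
\label{res}
\end{equation}
a finite sum over the roots with $0<\re p<\alpha_1$. A simple root contributes $A_{ab}e^{-pr}$, where
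\begin{equation}
A_{ab}=\frac{p\,J_aJ_b}{2\pi\rho\,J_{\rm O}F'(p)}.
\label{A}
\end{equation}
If the leftmost roots are all non-real, the leading term of Eq.~(\ref{res}) is $r^je^{-r\re p}$ times a nonzero real trigonometric sum of mean zero. Then $h_{ab}$ takes both signs at arbitrarily large $r$, whatever the multiplicities.

It remains to order the roots. Fix a small constant $\xi_*$ and suppose first that $\xi_0\le\xi_*$, so that $\xi_1=1$. Put $\tau=\xi_0+1/\lambda$ and
\[
\Phi=\ln\Lambda_1-\ln(1+\Lambda_1-F),
\]
with logarithms real on the real axis. The roots solve $\Phi=2\pi in$. Since $\Phi'=R+O(\tau)$ in the convex box, each $n$ gives at most one root $p_n$, and it is simple. Its imaginary part is $k_n=(2\pi n/R)[1+O(\tau)]$. The roots $p_0,p_{\pm1}$ exist, with real parts $\lambda+O(\tau)$, and $p_0$ is real. As $\re\Phi$ increases with $\alpha$, the difference $p_0-\re p_n$ has the sign of $\Delta_n=\re\Phi(p_0+ik_n)$. We subtract $\Phi(p_0)=0$ and use
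\begin{align*}
\re w_1(p_0+ik)-w_1(p_0)&=O(k^2\lambda^{-3}),\\
\Lambda_0(p_0+ik_n)&=\xi_0e^{2in\theta}+O\big((1+|n|)\tau\xi_0\big).
\end{align*}
The result, for $n\ge1$, is
\begin{align}
\Delta_n={}&2\xi_0\sin^2n\theta-\frac32\ln\Big[1+\Big(\frac{2\pi n}{R\lambda}\Big)^2\Big]\nonumber\\
&+O\big(n^2\tau(\xi_0+\lambda^{-2})\big).
\label{delta}
\end{align}

With $t=\xi_0\lambda^2/\kappa$, the case $n=1$ reads
\[
\Delta_1=\frac{6\pi^2}{R^2\lambda^2}\left[t-1+O\big(\tau(1+t)\big)\right].
\]
Since $0<\theta<\pi$, there is $t_1>1$ such that $t_1\sup_{n\ge2}\sin^2n\theta/(n\sin\theta)^2<1$. For $t\ge t_1$ we have $\Delta_1>0$, provided $\xi_*$ and $\eta_0$ are small. For $t\le t_1$ we have $\tau=O(1/\lambda)$, and $\Delta_n<0$ for every root with $n\ge2$. For $n\le\sqrt\lambda$ this follows by expanding the logarithm. For $\sqrt\lambda<n\le C\lambda$ the logarithm exceeds $\delta n^2/\lambda^2$ and dominates the other terms. So $p_0$ alone is leftmost when $\Delta_1<0$, and the leftmost roots are non-real when $\Delta_1>0$.

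The sign changes only once along an isotherm. At a zero of $\Delta_1$ we have $t=1+O(1/\lambda)$ and $\re p_1=p_0$. For $n=0,1$, Eq.~(\ref{F}) then gives
\[
F'(p_n)=R-\frac3{p_n}+w_1'(p_n)+(R-D)\xi_0e^{2in\theta}+O(\lambda^{-3}).
\]
The real part of $-3/p+w_1'$ differs by $O(\lambda^{-3})$ between the two roots, and $\im F'(p_1)=O(\lambda^{-2})$. Since $\rho\,dp_n/d\rho=-1/F'(p_n)+O(e^{-\delta\lambda})$,
\[
\rho\frac{d}{d\rho}(p_0-\re p_1)=\frac{2(R-D)\kappa\sin^2\theta}{R^2\lambda^2}+O(\lambda^{-3})>0.
\]
Every zero is thus crossed in the same direction. The ratio
\begin{equation}
\xi_0/\xi_1=(X/Y)\,\lambda^{3-m}e^{-\lambda(R-D)}
\label{ratio}
\end{equation}
increases with $\rho$ from zero. At $\eta=\eta_0$ it tends to infinity with $T$, because $\lambda$ stays bounded and $X/Y\to\infty$. For $T>T_0$ the condition $\xi_0\le\xi_*$ therefore defines an interval of densities ending below $\eta_0/\Omega$. On it $t$ runs from $0$ to a value above $t_1$, so $\Delta_1$ has exactly one zero $\rho_*$. Below $\rho_*$, Eqs.~(\ref{J}) and (\ref{A}) give $A_{ab}>0$.

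Now suppose that $\xi_0\ge\xi_*$. Take any sequence of such states with $\eta\to0$ along which $(\xi_0,\xi_1)$ converges. By Eq.~(\ref{F}), $1-F(\lambda+\zeta)\to Q(\zeta)$ locally uniformly, where we enlarge $M$ as needed. By Hurwitz's theorem and the property of $Q$ proved above, there is eventually a non-real root with $\re p<\lambda+s$ lying strictly to the left of all real roots. By compactness this holds for all such states once $\eta_0$ is small.

Finally, at $\rho_*$ we have $\xi_1=1$ and $\xi_0=\kappa\lambda^{-2}[1+O(1/\lambda)]$. Equation~(\ref{ratio}) gives $\lambda\sim\ln(X/Y)/(R-D)$. The exponentials cancel in $\xi_0^R/\xi_1^D$, which leaves Eq.~(\ref{line}). This proves (II).

On the isochores of (III) we eventually have $\xi_0=1$ and $\xi_1\le\lambda^{-3}$. For hard cores, $\lambda$ is fixed and $Y\to0$. For soft cores, $\xi_1=T^{R/4D-1+o(1)}$ and $R<4D$. The roots now solve
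\[
\Psi\equiv\ln\Lambda_0-\ln(1-F-\Lambda_0)=i\pi(2n+1).
\]
Here $\Psi'=D+O(1/\lambda)$, so the roots are simple, with $k_n=(2n+1)(\pi/D)[1+O(1/\lambda)]$. The root $n=0$ is $\lambda+i\pi/D+O(1/\lambda)$. For $|k|\ge k_0$ in the box,
\[
\re\Psi(\alpha+ik)=\Psi(\alpha)-\frac m2\ln\Big(1+\frac{k^2}{\alpha^2}\Big)+O(k^2\lambda^{-3}).
\]
For $n\ge1$ the logarithm at $k_n$ exceeds that at $k_0$ by at least $\delta k_n^2/\lambda^2$. So the conjugate pair $n=0,-1$ is strictly leftmost. There $F'=D+O(1/\lambda)$, and Eqs.~(\ref{J})--(\ref{A}) give (III).

The proof of (II) also covers the atomic square-well fluid, the three-dimensional counterpart of the model in Ref.~\cite{fw}. There $K$ is a scalar and we take $F=K$, $D=\sigma$ and $R=r_c$. Equation~(\ref{F}) holds with both powers equal to $p^{-2}$, $X=2\pi\sigma$ and $Y=2\pi r_c(e^{\beta\epsilon}-1)$. The factor $3/2$ in Eq.~(\ref{delta}) becomes $1$, so $\kappa=2\pi^2/(R\sin\theta)^2$, and the last exponent in Eq.~(\ref{line}) becomes $-2D$. For $r_c=3\sigma/2$ this gives $\rho_*\propto T^{-2}(\ln T)^{-4}$.

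These results give a geometric mechanism for persistent order. By (I), the shell of order $T^{-1/2}$ begins at $2\ell$ for C--C, at $3\ell$ for C--O and at $4\ell$ for O--O. Between $4.6$ and $7.0$~\AA, oxygen pairs are thus in excess at order $T^{-1/2}$, while carbon pairs are depleted at order $T^{-3/4}$. The medium-range O--O shell is the partner of the \emph{first} C--C shell, and a second C--C shell is at most of order $1/T$. At large distances, Eq.~(\ref{amps}) says that the O--O pattern is the C--C pattern moved outward by $2\ell$ and divided by 16. At equal distance its envelope is larger by $e^{2\lambda\ell}/16$, which grows as $T^{1/4}\ln T$ on the soft isochores of (III). Masses and equations of motion never enter, so these effects need no phonons.

The boundary $\rho_*$ is purely structural. The virial series converges on both sides, and the pressure is analytic in $\rho$ across it. For hard cores $\rho_*\to0$, so heating any isochore with $\eta<\eta_0$ eventually produces infinitely many shells. For soft cores,
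\[
\rho_*\propto T^{(r_c-6\ell)/4r_c}\,(\ln T)^{-1-8\ell/r_c}.
\]
The infinite sequence of shells therefore survives to infinite temperature on an isochore if and only if $r_c\le6\ell$. The shell of Eq.~(\ref{profile}) is independent of the cutoff.

The scope of the proofs is limited in three ways. First, we have not computed the thresholds. TraPPE parameters give $\eta\approx1$ at the hottest state of Ref.~\cite{source}, so we do not claim to cover that simulation, and identifying its peak with our shell is an interpretation. Second, the molecules are rigid at all temperatures, whereas real CO$_2$ dissociates long before its cores become small compared with the bond. Third, (II) and (III) require forces of finite range and do not follow the line to liquid packing fractions.

In summary, medium-range O--O order in rigid models of supercritical CO$_2$ persists on every isochore to arbitrarily high temperature, with the profile (\ref{profile}). For finite-range forces the hot fluid has a sharp boundary, Eq.~(\ref{line}), between finitely and infinitely many coordination shells.

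Simulations that vary the bond length and the cutoff separately could test how far down in temperature this picture applies. It predicts that the persistent O--O shell moves with the bond length and is insensitive to the cutoff.

\end{document}
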